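\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spect}{\operatorname{spect}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Limiting profile of all the eigenvectors of Information-Plus-Noise type matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
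\maketitle

\begin{abstract}
For an Information-Plus-Noise type matrix with an arbitrary bounded Information matrix, we determine how each eigenvector is distributed over the eigenspaces of the Information matrix. A single formula holds uniformly over the spectrum, outliers and singular points included, and it also holds for approximate eigenvectors. It contains Capitaine's theorem on outliers and extends it to subcritical, critical and embedded spikes. The formula comes from a non-asymptotic equation for singular vectors. For Gaussian noise, all singular vectors satisfy this equation up to an error of the optimal order $\sqrt{\log N/N}$.
\end{abstract}

\section{Introduction}\label{intro}

We study the matrix
$$M_N=\Sigma_N\Sigma_N^*,\qquad \Sigma_N=\sigma\frac{X_N}{\sqrt N}+A_N,$$
under the following assumptions.
\begin{itemize}
\item $\sigma>0$, $n=n(N)\le N$ and $c_N=n/N\to c\in(0,1]$.
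\item $X_N$ is the $n\times N$ corner of an infinite array of independent, real or complex, centered variables $X_{ij}$ with $\E|X_{ij}|^2=1$. Moreover $\sup_{i,j}\E|X_{ij}|^3<\infty$, and there are $K_0,x_0,N_0$ and a variable $Z$ with $\E|Z|^4<\infty$ such that
\begin{equation}\label{dom}
\frac1{N^2}\sum_{i,j\le N}\PP(|X_{ij}|>x)\le K_0\,\PP(|Z|>x)\qquad(x>x_0,\ N>N_0).
\end{equation}
\item $A_N$ is a deterministic $n\times N$ matrix, $\sup_N\|A_N\|<\infty$, and the empirical spectral measure of $A_NA_N^*$ converges weakly to some $\nu$.
\end{itemize}

\begin{remark}
For identically distributed entries, the conditions on the noise amount to a finite fourth moment. No condition is put on the shape of $\supp\nu$, nor on the eigenvalues of $A_NA_N^*$ lying outside it.
\end{remark}

We write $\la x,y\ra=x^*y$, list the eigenvalues $\lambda_i(\cdot)$ of a Hermitian matrix in decreasing order, and put $g_\nu(z)=\int(z-t)^{-1}d\nu(t)$. By Dozier and Silverstein \cite{DS}, the limiting spectral measure of $M_N$ in the i.i.d.\ case is a probability measure on $[0,\infty)$ whose Stieltjes transform $g$ satisfies
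\begin{equation}\label{DS}
g(z)=\int\frac{1-\sigma^2c\,g(z)}{\omega(z)-t}\,d\nu(t),\qquad z\in\C^+,
\end{equation}
where, with the principal square root,
$$\chi(z)=\sqrt z\,\bigl(1-\sigma^2c\,g(z)\bigr),\qquad
\omega(z)=\chi(z)\Bigl(\chi(z)-\frac{\sigma^2(1-c)}{\sqrt z}\Bigr).$$
Outliers are described by the functions
$$e(\theta)=1+\sigma^2c\,g_\nu(\theta),\qquad
\Phi(\theta)=\theta e(\theta)^2+\sigma^2(1-c)e(\theta).$$
A spike $\theta\notin\supp\nu$ is called supercritical if $e(\theta)>0$ and $\Phi'(\theta)>0$. It then creates outliers near $\Phi(\theta)$ \cite{Cap14}. The result that we improve concerns their eigenvectors.

\begin{theorem}[Capitaine {\cite[Theorem 1.6]{Cap17}}]\label{old}
Assume in addition that the real and imaginary parts of the $X_{ij}$ are independent with variance $1/2$, that \eqref{dom} also holds for rectangular corners, and that $\supp\nu$ has finitely many components. Assume that the spectrum of $A_NA_N^*$ approaches $\supp\nu$ uniformly, apart from finitely many eigenvalues $\alpha_j(N)$ of fixed multiplicities, with distinct limits $\theta_j\notin\supp\nu$. Let $\theta_j$ be supercritical, and let $\xi$ be a unit eigenvector of $M_N$ whose eigenvalue has one of the ranks of $\alpha_j(N)$. Then, almost surely, the squared norm of the projection of $\xi$ on $\ker(\alpha_l(N)-A_NA_N^*)$ tends to $\Phi'(\theta_j)/e(\theta_j)$ if $l=j$, and to $0$ for any other supercritical $\theta_l$.
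\end{theorem}

For signals of finite rank, overlaps of singular vectors were computed in \cite{BGN}, and rates and fluctuations were obtained in \cite{Ding,BDW}. See \cite{Shmalo} for signals of growing rank and \cite{BWZ} for critical finite rank deformations. For full rank deformations of related models, overlaps averaged over many eigenvectors, or in expectation, are studied in \cite{LP,ABB,Noiry}. Their free probabilistic counterpart is Biane's transition kernel \cite{Biane98}.

Individual eigenvectors inside the spectrum are the subject of the work on eigenstate thermalization. The result closest to ours is due to Cipolloni, Erd\H os, Henheik and Schr\"oder \cite[Theorem 2.2]{CEHS}. It treats square matrices $A_N+X_N/\sqrt N$ with i.i.d.\ entries having all moments, and gives the overlaps of the singular vectors in the bulk (where the limiting density is bounded below) with an error $N^{-1/2+o(1)}$. For the Hermitian model $H_0+\lambda W$ with arbitrary $H_0$, thermalization bounds throughout the spectrum were recently proved in \cite{CEH}. Anomalous rates at singularities of the density were found in \cite{EHR}.

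Our aim is to describe all the eigenvectors of $M_N$ at once, under the three assumptions above only. Put $\Lambda=(0,\infty)$ if $c<1$ and $\Lambda=[0,\infty)$ if $c=1$.

\begin{proposition}\label{kappa}
The functions $\chi$ and $\omega$ extend continuously from $\C^+$ to $\Lambda$. For $\lambda\in\Lambda$ there is exactly one probability measure $\kappa_\lambda$ on $\R$ such that
\begin{equation}\label{defkappa}
|t-\omega(\lambda)|^2\,\kappa_\lambda(dt)=\sigma^2c\,\bigl(t+|\chi(\lambda)|^2\bigr)\,\nu(dt),
\end{equation}
and $\lambda\mapsto\kappa_\lambda$ is weakly continuous.
\end{proposition}

Thus $\kappa_\lambda$ has an explicit density with respect to $\nu$ away from $\omega(\lambda)$, and any missing mass sits at $\omega(\lambda)$. Continuity of $g$ on $(0,\infty)$ is known from \cite{DS2}. Our main result is the following.

\begin{theorem}\label{main}
Let $0\le\eps_N\to0$, and let $\mathcal A_N$ be the set of pairs $(\lambda,\xi)$ with $\lambda\ge0$, $\|\xi\|=1$ and $\|(M_N-\lambda)\xi\|\le\eps_N$. Let $(B_N)$ be a bounded sequence of deterministic $n\times n$ matrices. Almost surely, these $\lambda$ lie in a compact subset of $\Lambda$ for all large $N$, and uniformly over $(\lambda,\xi)\in\mathcal A_N$:
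\begin{itemize}
\item[(i)] $\displaystyle \bigl\la\xi,B_N\,|A_NA_N^*-\omega(\lambda)|^2\xi\bigr\ra-\frac{\sigma^2}{N}\Tr\Bigl[B_N\bigl(A_NA_N^*+|\chi(\lambda)|^2\bigr)\Bigr]\to0$;
\item[(ii)] $\displaystyle \la\xi,f(A_NA_N^*)\xi\ra-\int f\,d\kappa_\lambda\to0$ for every continuous $f:\R\to\R$.
\end{itemize}
\end{theorem}

For i.i.d.\ entries the fourth moment is necessary. Without it $\limsup\lambda_1(M_N)=\infty$ almost surely \cite{BSY}, whereas $\kappa_\lambda$ leaves every compact set as $\lambda\to\infty$, so (ii) fails.

Overlaps with spikes are the atoms of $\kappa_\lambda$. For a real $\theta$ which is not an atom of $\nu$, put
\begin{equation}\label{deftau}
\tau(\theta)=\Bigl[e(\theta)-\sigma^2c\Bigl(2\theta+\frac{\sigma^2(1-c)}{e(\theta)}\Bigr)\int\frac{d\nu(t)}{(\theta-t)^2}\Bigr]_+
\end{equation}
if $\int|\theta-t|^{-1}d\nu<\infty$ and $e(\theta)>0$, with the convention $0\cdot\infty=0$. Put $\tau(\theta)=0$ otherwise. Outside $\supp\nu$ the expression in brackets equals $\Phi'(\theta)/e(\theta)$, so that $\tau(\theta)>0$ exactly when $\theta$ is supercritical.

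\begin{corollary}\label{spikes}
Let $\theta\ge0$ not be an atom of $\nu$, and let $\Pi_N(\rho)$ be the spectral projection of $A_NA_N^*$ for $[\theta-\rho,\theta+\rho]$. Almost surely:
\begin{itemize}
\item[(i)] if $\tau(\theta)=0$, then $\lim_{\rho\to0}\limsup_N\max_\xi\|\Pi_N(\rho)\xi\|=0$, the maximum being over all unit eigenvectors of $M_N$;
\item[(ii)] if $\tau(\theta)>0$ and $\xi_N$ are unit eigenvectors of $M_N$ whose eigenvalues tend to $\lambda$, then
$$\lim_{\rho\to0}\limsup_N\Bigl|\,\|\Pi_N(\rho)\xi_N\|^2-\tau(\theta)\mathbf 1_{\lambda=\Phi(\theta)}\Bigr|=0;$$
\item[(iii)] if $\tau(\theta)>0$, $\theta\notin\supp\nu$ and $\lambda_{i(N)}(A_NA_N^*)\to\theta$, then $\lambda_{i(N)}(M_N)\to\Phi(\theta)$.
\end{itemize}
\end{corollary}

In the setting of Theorem \ref{old} with $\theta=\theta_l$, the matrix $\Pi_N(\rho)$ is the projection on $\ker(\alpha_l(N)-A_NA_N^*)$ for small $\rho$ and large $N$. Hence (ii) and (iii) contain that theorem. (Item (iii) is a form of exact separation \cite{Cap14}, which we rederive in our setting.) Item (i) covers subcritical and critical spikes. Item (ii) also applies inside $\supp\nu$: for instance $\tau(\theta)>0$ if $\nu$ has a density $O((t-\theta)^2)$ near $\theta$ and $\sigma$ is small.

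Behind these limits lies a non-asymptotic equation. To state it we take $\sigma=1$, which is a matter of scaling, and drop the index $N$. Set
$$D=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad W=\frac1{\sqrt N}\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad H=D+W.$$
For $s\ge0$ and $w=(u,v)\in\C^n\oplus\C^N$ with $\|u\|=\|v\|=1$, we call $(s,w)$ an \emph{$\eps$-triple} if $\|(H-s)w\|\le\eps$. So $0$-triples are the singular triples of $\Sigma$. Define
\begin{equation}\label{param}
\begin{aligned}
m&=\la u,Av\ra, & p&=c_N-\|A^*u\|^2+\Re(bm),\\
b&=s+\bar m, & q&=1-\|Av\|^2+\Re(bm),
\end{aligned}
\end{equation}
and, for a square matrix $B$ of size $n+N$,
$$Q=\begin{pmatrix}AA^*+p&-bA\\-\bar bA^*&A^*A+q\end{pmatrix},\qquad
\Delta(B,s,w)=\la w,BQw\ra-\frac1N\Tr B.$$

\begin{theorem}\label{rates}
Let $N\ge3$, $n\le N$, and let $A,B$ be deterministic with $\|A\|\le K$ and $\|B\|\le1$. There is a constant $C$, depending only on $K$, such that the following holds.
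\begin{itemize}
\item[(i)] Let the $X_{ij}$ be independent and centered, with $\E|X_{ij}|^2=1$ and $|X_{ij}|\le R$, and let $(R\log^2N/\sqrt N)^{1/3}\le\eps\le1$. With probability at least $1-N^{-10}$, every $\eps$-triple with $s\le K$ satisfies $|\Delta(B,s,w)|\le C\sqrt\eps$.
\item[(ii)] Let $\F=\R$ or $\C$, let $A$ have entries in $\F$, and let the $X_{ij}$ be independent standard Gaussian variables in $\F$. For all $x>0$,
$$\PP\bigl(|\Delta(B,s,w)|>x\text{ for some $0$-triple with }s\le K\bigr)\le CN^9e^{-Nx^2/C}.$$
\end{itemize}
\end{theorem}

The right singular vector can be eliminated from this equation. Put $F(t)=(t+p)(t+q)-|b|^2t$. For an $n\times n$ matrix $B$, block multiplication gives
\begin{equation}\label{elim}
\la u,BF(AA^*)u\ra-\frac1N\Tr B(AA^*+q)=\Delta\left(\begin{pmatrix}B(AA^*+q)&bBA\\0&0\end{pmatrix},s,w\right),
\end{equation}
and the matrix on the right is a combination of three deterministic ones, with bounded coefficients. Theorem \ref{rates} is therefore a quantitative form of Theorem \ref{main}(i), in which $\omega$ and $\chi$ are replaced by parameters read from the vector itself.

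Both the order $\sqrt\eps$ in (i) and the order $\sqrt{\log N/N}$ given by (ii) are optimal (Remark \ref{sharp}). We have not reached the optimal rate for exact singular vectors with non-Gaussian noise. There (i) gives $N^{-1/12}(\log N)^{1/3}$, which in the bulk of the square model is weaker than \cite{CEHS}.

Section \ref{sketch} splits the proof into three propositions, which are proved in Sections \ref{secfree}, \ref{seccomp} and \ref{secmain}. Theorem \ref{main} and Corollary \ref{spikes} are deduced at the end of Section \ref{secmain}. Section \ref{secgauss} treats Gaussian noise. Appendix \ref{appA} is devoted to $\kappa_\lambda$, and Appendix \ref{appB} states the results that we quote.

\section{Sketch of the proof}\label{sketch}

From now on $\sigma=1$ and $d=n+N$. We denote by $P_1,P_2$ the projections of $\C^d$ on $\C^n$ and $\C^N$, and by $T_{ij}$ the blocks of a $d\times d$ matrix $T$. Unless stated otherwise, constants $C$ and $O(\cdot)$ depend only on $K$.

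\medskip\noindent{\bf Step A.} We first replace the noise by a free one. A direct computation gives
\begin{equation}\label{cov}
\E[WTW]=\frac{\Tr T_{22}}NP_1+\frac{\Tr T_{11}}NP_2+S'(T),\qquad\|S'(T)\|\le\frac{\|T\|}{\sqrt N}.
\end{equation}
Indeed $S'(T)$ has zero diagonal blocks, its upper right block has entries $N^{-1}\E(X_{ij}^2)(T_{21})_{ji}$, and its lower left block is similar. So each block has Hilbert--Schmidt norm at most $\sqrt n\|T\|/N$. Note that $S'(I)=0$.

A \emph{free model} is a Hilbert space carrying a unital $*$-representation of the $d\times d$ matrices and a bounded operator $L$ such that
\begin{equation}\label{model}
P_1LP_1=P_2LP_2=0,\qquad L^*TL=\E[WTW]\quad\text{for every matrix }T.
\end{equation}
In particular $\|L\|\le1$. We put $H_f=D+L+L^*$. For $w=u+v$, with unit vectors $u,v$ in the ranges of $P_1,P_2$, we define $m,b,p,q$ and $\Delta$ as before, with $A$ standing for $P_1DP_2$. Let $\mathcal R$ be the closed set of $(c,s,p,q,b)\in\R^4\times\C$ such that
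\begin{equation}\label{defR}
p,q\ge0,\qquad|b|\le\sqrt p+\sqrt q,\qquad2s\sqrt q\ge1-c+s\Re b.
\end{equation}

\begin{proposition}\label{free}
Let $\|A\|\le K$, $0\le s\le K$ and $N^{-1/4}\le\eps\le1$. In any free model, if $\|(H_f-s)w\|\le\eps$, then for all $B$ with $\|B\|\le1$,
\begin{equation}\label{concl}
|\Delta(B,s,w)|+\operatorname{dist}\bigl((c_N,s,p,q,b),\mathcal R\bigr)\le C\sqrt\eps.
\end{equation}
\end{proposition}

The proof completes a square with the creation operator $L$, in the spirit of Lehner's proof of his norm formula \cite{Lehner}. No stability of the equation \eqref{DS} is used, which is why the estimate is uniform in $s$ and $A$.

\medskip\noindent{\bf Step B.} We then show that each approximate singular triple of the random matrix is imitated by one in a free model. This relies on the spectral inclusion of \cite{BBvH,BvH}, a linearization as in \cite{HT}, and convex duality. Free models were used for the outliers of spiked matrices in \cite{BCSvH,Kunisky}.

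\begin{proposition}\label{comp}
Under the assumptions of Theorem \ref{rates}(i), with probability at least $1-N^{-10}$, every $\eps$-triple with $s\le K$ satisfies \eqref{concl}.
\end{proposition}

This contains Theorem \ref{rates}(i).

\medskip\noindent{\bf Step C.} Finally we solve the limiting equations. Put $\dd(z)=(1-c)/z$, with $\dd\equiv0$ if $c=1$.

\begin{proposition}\label{limit}
Under the assumptions of Section \ref{intro}, let $(B_N)$ be a bounded sequence of deterministic $d\times d$ matrices. Almost surely the following holds. If, along some subsequence, $(s_N,w_N)$ is an $\eps_N$-triple with $\eps_N\to0$ and $s_N\to s$, then $\lambda=s^2\in\Lambda$, $\Delta(B_N,s_N,w_N)\to0$,
$$p\to|\chi(\lambda)-\dd(s)|^2,\qquad q\to|\chi(\lambda)|^2,\qquad b\to2\Re\chi(\lambda)-\dd(s),$$
and $\la u_N,f(A_NA_N^*)u_N\ra\to\int f\,d\kappa_\lambda$ for every continuous $f$.
\end{proposition}

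\section{Proof of Proposition \ref{free}}\label{secfree}

Decompose
$$L^*w=\gamma_1u+\gamma_2v+\zeta,\qquad P_1\zeta\perp u,\quad P_2\zeta\perp v,$$
and set $y_i=\|P_i\zeta\|$, $x_i=s-\gamma_i$, and
$$E=D-x_1P_1-x_2P_2,\qquad\Gamma=y_2^2P_1+y_1^2P_2,\qquad Q'=E^*E+\Gamma+\eps.$$
These matrices have bounded norm, and $Q'\ge\eps$. The matrix $Q'$ has the same form as $Q$, with parameters
$$p'=|x_1|^2+y_2^2+\eps,\qquad q'=|x_2|^2+y_1^2+\eps,\qquad b'=\bar x_1+x_2.$$
The vector $h=(H_f-s)w$ has norm at most $\eps$, and
\begin{equation}\label{h}
h=Ew+Lw+\zeta.
\end{equation}
Since $\la u,Lw\ra=\overline{\la v,L^*w\ra}=\bar\gamma_2$, the scalar product of \eqref{h} with $u$ gives
\begin{equation}\label{b}
x_1=m+\bar\gamma_2+O(\eps),\qquad\text{hence}\qquad b'=b+O(\eps).
\end{equation}

By \eqref{cov} and \eqref{model}, for every matrix $T$ and up to errors $O(N^{-1/2}\|T\|)$,
\begin{equation}\label{rules}
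\la Lw,TLw\ra\simeq\frac{\Tr T}N,\qquad\la L\zeta,TL\zeta\ra\simeq\frac{\Tr T\Gamma}N,\qquad\la Lw,TL\zeta\ra\simeq0\simeq\la L\zeta,TLw\ra.
\end{equation}
The last relations use $P_1\zeta\perp u$ and $P_2\zeta\perp v$. Hence the vector $\varphi=L\zeta-E^*Lw$ satisfies
\begin{equation}\label{iso}
\la\varphi,T\varphi\ra=\frac1N\Tr T(Q'-\eps)+O(N^{-1/2}\|T\|).
\end{equation}
We only use \eqref{rules} and \eqref{iso} with $\|T\|\le C/\eps$. The errors are then $O(\eps)$, because $\eps\ge N^{-1/4}$.

\begin{lemma}\label{square}
The vector $\varrho=Q'^{1/2}w-Q'^{-1/2}\varphi$ satisfies
$$\|\varrho\|^2+\frac\eps N\Tr Q'^{-1}\le C\eps.$$
\end{lemma}

\begin{proof}
We expand $\|\varrho\|^2=\la w,Q'w\ra-2\Re\la w,\varphi\ra+\la\varphi,Q'^{-1}\varphi\ra$, where
\begin{align*}
\la w,Q'w\ra&=\|Ew\|^2+\|\zeta\|^2+2\eps,\\
\la w,\varphi\ra&=\la L^*w,\zeta\ra-\la Ew,Lw\ra=\|\zeta\|^2-\la Ew,Lw\ra,\\
\la\varphi,Q'^{-1}\varphi\ra&=\frac dN-\frac\eps N\Tr Q'^{-1}+O(\eps).
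\end{align*}
As $d/N=\|Lw\|^2$, the quantity to be bounded equals
$$\|Ew+Lw\|^2-\|\zeta\|^2+O(\eps)=\|h-\zeta\|^2-\|\zeta\|^2+O(\eps)=O(\eps).\qedhere$$
\end{proof}

Thus $\|\varrho\|=O(\sqrt\eps)$ and $N^{-1}\Tr Q'^{-1}=O(1)$. Let $\|B\|\le1$. From $Q'w=\varphi+Q'^{1/2}\varrho$ and $w=Q'^{-1}\varphi+Q'^{-1/2}\varrho$ we get
$$\la w,BQ'w\ra=\la\varphi,Q'^{-1}B\varphi\ra+\la\varrho,Q'^{-1/2}B\varphi\ra+O(\sqrt\eps).$$
By \eqref{iso}, the first term is $N^{-1}\Tr B+O(\eps)$, and
$$\|Q'^{-1/2}B\varphi\|^2\le\|Q'\|\,N^{-1}\Tr Q'^{-1}+O(\eps)=O(1).$$
Therefore
\begin{equation}\label{loop}
\la w,BQ'w\ra=\frac1N\Tr B+O(\sqrt\eps).
\end{equation}
The real parts of \eqref{loop} for $B=P_1$ and $B=P_2$, together with \eqref{b}, give $p'=p+O(\sqrt\eps)$ and $q'=q+O(\sqrt\eps)$. So \eqref{loop} yields the bound on $\Delta(B,s,w)$.

Clearly $p',q'\ge0$ and $|b'|\le\sqrt{p'}+\sqrt{q'}$. To obtain the last inequality in \eqref{defR}, put $k=N^{-1}\Tr P_1EQ'^{-1}E^*$. Since $\|EQ'^{-1/2}\|\le1$, we have $Ew=EQ'^{-1}\varphi+O(\sqrt\eps)$. Then \eqref{iso}, \eqref{rules} and Lemma \ref{square} give
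$$\|P_1Ew\|^2=k+O(\sqrt\eps),\qquad\la Lw,P_1Ew\ra=-k+O(\sqrt\eps).$$
As $\|P_1Lw\|^2=c_N$, it follows from \eqref{h} that $y_1^2=c_N-\|P_1Ew\|^2+O(\sqrt\eps)$. By \eqref{b},
$$\|P_1Ew\|^2=\|Av-x_1u\|^2=\|Av\|^2-|m|^2+|s-x_2|^2+O(\eps).$$
Hence
$$q'=c_N-\|Av\|^2+|m|^2-s^2+2s\Re x_2+O(\sqrt\eps).$$
Comparing with $q=1-\|Av\|^2+|m|^2+s\Re m$, we find
$$2s\sqrt{q'}\ge2s\Re x_2=1-c_N+s\Re b'+O(\sqrt\eps).$$
Thus $(c_N+C\sqrt\eps,s,p',q',b')\in\mathcal R$, and \eqref{concl} is proved.\qed

\section{Proof of Proposition \ref{comp}}\label{seccomp}

Put $\eta=(R\log^2N/\sqrt N)^{1/3}$, so that $\eta\ge N^{-1/6}$. Replacing $\eps$ by a constant multiple, we may assume $\eps\ge C_1\eta$, for a large constant $C_1$ chosen below. We may also assume that $\eps$ is less than a small constant, since the left side of \eqref{concl} is bounded.

Write the centered Gaussian matrix having the covariance of $W$ as $\sum_jg_jW_j$, with independent standard real Gaussian variables $g_j$ and Hermitian matrices $W_j$ with zero diagonal blocks. Let $\ell_j$ be the creation operators on a full Fock space, so that $\ell_i^*\ell_j=\delta_{ij}$ and the $\ell_j+\ell_j^*$ are free semicircular variables. Then $L=\sum_jW_j\otimes\ell_j$ satisfies \eqref{model}. Let $\mathfrak A$ be the $C^*$-algebra generated by $L$ and the $d\times d$ matrices.

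\begin{lemma}\label{positive}
Fix $a>0$ and $s\in\R$. Let $T$ be a deterministic Hermitian matrix such that $\|T\|\le C/\eps$ and $T+\eps^{-1}(H_f-s)^2\ge0$. If $C_1$ is large enough in terms of $a$ and $C$, then with probability at least $1-N^{-a}$,
$$T+\frac\eps2+\frac2\eps(H-s)^2>0.$$
\end{lemma}

\begin{proof}
For $x\ge0$ consider
$$\mathcal X(x)=\begin{pmatrix}T+x&H-s\\H-s&-\eps\end{pmatrix}.$$
Its free counterpart $\mathcal X_{\rm free}(x)$, in the sense of Theorem \ref{inclusion}, is obtained by replacing $H$ with $H_f$. For $y\in(-\eps,0)$, the Schur complement of the lower right block of $\mathcal X_{\rm free}(x)-y$ is
$$T+x-y+(\eps+y)^{-1}(H_f-s)^2\ge-y>0.$$
So $\mathcal X_{\rm free}(x)$ has no spectrum in $(-\eps,0)$.

We apply Theorem \ref{inclusion} to $\mathcal X(x)$, with one summand for each $X_{ij}$ and with $t$ a large multiple of $\log N$. Its parameters satisfy $\sigma_0=1$, $v_0\le2/\sqrt N$ and $R_0\le R/\sqrt N$. The error in that theorem is thus $O(\eta)$, which is at most $\eps/4$ for large $C_1$. By a union bound, with probability at least $1-N^{-a}$, the point $-\eps/2$ is at distance at least $\eps/4$ from $\spect\mathcal X(x)$ for every $x\in\frac\eps8\mathbb Z\cap[0,\|T\|+1]$.

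On this event $\mathcal X(x)+\eps/2$ is invertible for all $x\in[0,\|T\|]$. So is its Schur complement $T+x+\eps/2+(2/\eps)(H-s)^2$. The latter is positive definite for $x=\|T\|$, hence by continuity for $x=0$.
\end{proof}

The quantities $m,b,p,q$ and $\Delta(B,s,w)$ are Lipschitz functions of $s$ and of the numbers $\la w,Tw\ra$ and $\la w,BTw\ra$, where
$$T\in\{P_1,\ P_2,\ P_1DP_2,\ P_2DP_1,\ D^2P_1,\ D^2P_2\}.$$
Let $B_2,\dots,B_k$ be the Hermitian real and imaginary parts of these matrices $T$ and $BT$, and let $B_1=\eps^{-1/2}P_1$. For $y$ in the unit ball of $\R^k$ and $s\in[0,K]$, put
$$G_{y,s}=\sum_jy_jB_j-\eps^{-3/2}(H_f-s)^2,\qquad h(y,s)=\max\spect G_{y,s}=\max_\psi\psi(G_{y,s}),$$
where $\psi$ runs over the states of $\mathfrak A$. The matrix $T=\sqrt\eps\,\bigl(h(y,s)-\sum_jy_jB_j\bigr)$ satisfies the assumptions of Lemma \ref{positive}. With probability at least $1-N^{-10}$, the conclusion of that lemma holds for all $y$ and $s$ in fixed $\eps$-nets, since these have polynomially many points. We work on this event.

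Let $(s,w)$ be an $\eps$-triple with $s\le K$. Moving $s$ to the net changes the left side of \eqref{concl} by $O(\eps)$ and gives a $3\eps$-triple. Put $z_j=\frac12\la w,B_jw\ra$. Testing the inequality of Lemma \ref{positive} on $w/\sqrt2$ gives
$$\sum_jy_jz_j-h(y,s)\le C\sqrt\eps$$
for $y$ in the net. This extends to the whole ball, because $\|B_j\|\le C\eps^{-1/2}$. In other words,
$$\max_{|y|\le1}\min_\psi\Bigl[\sum_jy_j\bigl(z_j-\psi(B_j)\bigr)+\eps^{-3/2}\psi\bigl((H_f-s)^2\bigr)\Bigr]\le C\sqrt\eps.$$
The bracket is affine in $y$ and in $\psi$, which range over compact convex sets. By the minimax theorem there is a state $\psi$ such that
$$|z_j-\psi(B_j)|\le C\sqrt\eps\quad(1\le j\le k),\qquad\psi\bigl((H_f-s)^2\bigr)\le C\eps^2.$$

The GNS representation of $\psi$ is a free model. Let $\Omega$ be its cyclic unit vector. The estimate for $j=1$ gives $\|P_i\Omega\|^2=\frac12+O(\eps)$ for $i=1,2$. Hence
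$$w'=\frac{P_1\Omega}{\|P_1\Omega\|}+\frac{P_2\Omega}{\|P_2\Omega\|}=\sqrt2\,\Omega+O(\eps)$$
satisfies $\|(H_f-s)w'\|\le C\eps$ and $\la w',B_jw'\ra=\la w,B_jw\ra+O(\sqrt\eps)$ for $j\ge2$. Proposition \ref{free} gives \eqref{concl} for $w'$, and therefore for $w$.\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Proof of Proposition \ref{limit}}

We first truncate the entries, as in \cite{BC,Cap17}. For a large integer $R$, let $X^R_{ij}$ be the variable $X_{ij}\mathbf 1_{|X_{ij}|\le R}$, centered and rescaled to variance one. The bound on third moments gives, with constants now depending on the law of the array,
$$|X_{ij}^R|\le4R,\qquad\E|X_{ij}-X^R_{ij}|^2\le C/R,\qquad|X_{ij}-X_{ij}^R|\le3|X_{ij}|+2.$$
By Lemma \ref{norm}, $\limsup\|X_N-X_N^R\|/\sqrt N\le CR^{-1/2}$ almost surely. So for large $N$, an $\eps_N$-triple for $X$ is a $C'R^{-1/2}$-triple for $X^R$.

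The left side of \eqref{concl} depends on the noise only through $(s,w)$. We apply Proposition \ref{comp} and the Borel--Cantelli lemma for all integers $R$ and $K$, and then let $R\to\infty$. We find that, almost surely, the left side of \eqref{concl} tends to $0$ along every sequence as in the statement. This holds simultaneously for countably many bounded sequences $B$. Besides $B_N$, we use for each integer $j\ge0$ the three matrices with a single nonzero block: $(AA^*)^j$ in position $(1,1)$, $(AA^*)^jA$ in position $(1,2)$, and $(A^*A)^j$ in position $(2,2)$.

It suffices to identify the limits along any subsequence on which $p,q,b$ and the three measures
$$f\mapsto\la u,f(AA^*)u\ra,\qquad f\mapsto\la u,f(AA^*)Av\ra,\qquad f\mapsto\la v,f(A^*A)v\ra$$
converge. Call the limits $p,q,b$ and $\alpha_1,\alpha_{12},\alpha_2$. Then $\alpha_1,\alpha_2$ are probability measures and $\alpha_{12}$ is a complex measure, all on a compact interval $I\subset[0,\infty)$. We have $\alpha_{12}(\{0\})=0$, since $|\int f\,d\alpha_{12}|\le\sup_I\sqrt t\,|f(t)|$. The inequalities \eqref{defR} hold, $b=s+\overline{\alpha_{12}(I)}$, and the three families of test matrices give
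\begin{align}
(t+p)\alpha_1-b\,\alpha_{12}&=c\nu,\label{e1}\\
(t+q)\alpha_{12}-\bar b\,t\,\alpha_1&=0,\label{e2}\\
(t+q)\alpha_2-\bar b\,\overline{\alpha_{12}}&=c\nu+(1-c)\delta_0.\label{e3}
\end{align}
We now construct a solution at $s$ in the sense of Appendix \ref{appA}.

\medskip\noindent\emph{The case $q>0$.} Put $\pi=\alpha_1/(t+q)$, $\pi_0=\pi(I)>0$ and $\pi_1=\int t\,d\pi=1-q\pi_0$. With $F(t)=(t+p)(t+q)-|b|^2t$, equations \eqref{e2}, \eqref{e1} and \eqref{e3} give in turn
$$\alpha_{12}=\bar b\,t\pi,\qquad F\pi=c\nu,\qquad\alpha_2=(t+p)\pi+\frac{1-c}q\,\delta_0.$$
Since $b=s+b\pi_1$ and $\alpha_1,\alpha_2$ have the same mass,
$$b\,q\pi_0=s,\qquad(q-p)\,q\pi_0=1-c.$$
In particular $b\ge0$. If $s=0$, then \eqref{defR} forces $c=1$, and so $b=0$ and $p=q$. Thus $s^2\in\Lambda$ in all cases and, with $\dd=\dd(s)$,
$$q-p=\dd b,\qquad2\sqrt q\ge b+\dd.$$
Define
$$\chi=\frac{b+\dd}2+i\sqrt{q-\frac{(b+\dd)^2}4},\qquad\omega=\chi(\chi-\dd).$$
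Then $q=|\chi|^2$, $p=|\chi-\dd|^2$ and $b=\chi+\bar\chi-\dd$, whence $F(t)=|t-\omega|^2$.

As $c\nu=F\pi$, the function $r(t)=(\chi,\sqrt t)/(\omega-t)$ is defined $\nu$-almost everywhere. It satisfies $c\int|r|^2d\nu\le\int(t+q)\,d\pi=1$ and
$$\chi+c\int r_1\,d\nu=\chi+\chi\int(\bar\omega-t)\,d\pi=\chi(1-\pi_1)+q\pi_0(\bar\chi-\dd)=q\pi_0b=s.$$
So $(\chi,r)$ is a solution at $s$.

\medskip\noindent\emph{The case $q=0$.} Evaluating \eqref{e3} on $\{0\}$ gives $c=1$ and $\nu(\{0\})=0$. Then \eqref{e1} gives $p\,\alpha_1(\{0\})=0$. On $(0,\infty)$, \eqref{e2} gives $\alpha_{12}=\bar b\alpha_1$, and comparing \eqref{e1} with \eqref{e3} gives $\alpha_2=(1+p/t)\alpha_1$ there. If $p>0$, the mass of $\alpha_2$ would exceed $1$. So $p=0$, and $b=0$ by \eqref{defR}. It follows that $\alpha_{12}=0$, $s=0$ and $t\alpha_1=\nu$. Hence $\chi=0$ and $r=(0,-1/\sqrt t)$ form a solution at $0$, and we put $\omega=0$.

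\medskip
In both cases Lemma \ref{solutions} gives $\chi=\chi(\lambda)$ and $\omega=\omega(\lambda)$, which identifies $p,q,b$. Moreover $|t-\omega|^2\alpha_1=c(t+|\chi|^2)\nu$, so $\alpha_1=\kappa_\lambda$.\qed

\subsection{End of the proof of Theorem \ref{main}}

Write $\Sigma_N=M_N^{1/2}O$ with $OO^*=I_n$. For $(\lambda,\xi)\in\mathcal A_N$ put $s=\sqrt\lambda$ and $w=(\xi,O^*\xi)$. Since $(\sqrt x-s)^2\le|x-\lambda|$ for $x\ge0$,
$$\|(H-s)w\|^2=2\|(M_N^{1/2}-s)\xi\|^2\le2\eps_N.$$
By Lemma \ref{norm}, these values of $s$ are almost surely bounded. So any sequence $(\lambda_N,\xi_N)\in\mathcal A_N$, indexed by a subsequence of the integers, has a further subsequence to which Proposition \ref{limit} applies. Along it, $\lambda_N\to\lambda\in\Lambda$, $q\to|\chi(\lambda)|^2$, and the polynomial $F$ tends to $|t-\omega(\lambda)|^2$.

Along this subsequence, (i) follows from \eqref{elim} and the continuity of $\chi$ and $\omega$, and (ii) follows from the continuity of $\kappa_\lambda$. Since the initial sequence was arbitrary, the convergence is uniform, and the $\lambda$'s eventually stay in a compact subset of $\Lambda$.\qed

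\subsection{Proof of Corollary \ref{spikes}}

By Lemma \ref{atoms}, $\kappa_\lambda(\{\theta\})$ equals $\tau(\theta)$ if $\tau(\theta)>0$ and $\lambda=\Phi(\theta)$, and vanishes otherwise. So (ii) follows from Theorem \ref{main}(ii). If (i) failed, we could find $x>0$, $\rho_N\to0$, and eigenvectors with $\|\Pi_N(\rho_N)\xi_N\|^2\ge x$ along a subsequence on which their eigenvalues converge to some $\lambda$. Weak convergence would give $\kappa_\lambda(\{\theta\})\ge x$, a contradiction.

For (iii) we vary the noise level. Denote by $e_a,\Phi_a,\tau_a,\chi_a$ the functions associated with $\sigma=a\in[0,1]$. We have $e_a(\theta)>0$, and $a^2/e_a(\theta)$ increases with $a$. So the bracket in \eqref{deftau}, divided by $a^2$, decreases with $a$. Hence $\tau_a(\theta)>0$ and $\Phi_a'(\theta)>0$ for all $a\in[0,1]$. In particular, $\Phi_a$ has a smooth inverse on a neighborhood of $\theta$ that does not depend on $a$.

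Let $l_N(a)$ be the square of the $i(N)$-th singular value of $A_N+aX_N/\sqrt N$. Almost surely these functions are uniformly Lipschitz. Let $l$ be a uniform limit along a subsequence, so that $l(0)=\theta$. By first order perturbation theory, for almost every $a$ there is a singular triple with $s^2=l_N(a)$ and
$$l_N'(a)=\frac{2s}{\sqrt N}\Re\la u,X_Nv\ra=\frac{2s(s-\Re m)}a=\frac{2s(2s-\Re b)}a.$$
By scaling and Fubini's theorem, almost surely Proposition \ref{limit} applies for almost every $a$. By dominated convergence, $l(a)\in\Lambda$ and
$$l'(a)=2a(1-c)+\frac4a\sqrt{l(a)}\,\Bigl(\sqrt{l(a)}-\Re\chi_a(l(a))\Bigr)\qquad\text{almost everywhere.}$$
Suppose that $l(a)=\Phi_a(\theta')$ with $\theta'$ near $\theta$. Lemma \ref{atoms}(a) gives $\chi_a(l(a))=\sqrt{l(a)}/e_a(\theta')$, so the right side equals
$$2a(1-c)+\frac{4ac\,g_\nu(\theta')\,\Phi_a(\theta')}{e_a(\theta')}=\partial_a\Phi_a(\theta').$$
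Therefore $a\mapsto\Phi_a^{-1}(l(a))$ is Lipschitz with zero derivative as long as it stays near $\theta$. It equals $\theta$ at $a=0$, so it is constant, and $l(1)=\Phi(\theta)$.\qed

\section{Proof of Theorem \ref{rates}(ii)}\label{secgauss}

Let $\beta=1$ if $\F=\R$ and $\beta=2$ if $\F=\C$. Almost surely the singular values are positive and distinct. So there are $n$ singular triples, up to a common phase of $u$ and $v$, which does not affect $\Delta$. By linearity it suffices to bound $\Re\Delta(B,s,w)$ when $B$ has entries in $\F$.

Let $\mathbb S$ be the product of the unit spheres of $\F^n$ and $\F^N$, with its uniform measure $dw$. Put
$$V_s(w)=\|Av\|^2+\|A^*u\|^2-|m|^2-2s\Re m,\qquad J(s,w)=\E\bigl|\det(s^2-\Sigma'\Sigma'^*)\bigr|^\beta,$$
where $\Sigma'=A'+Y'$ is the compression of $\Sigma=A+X/\sqrt N$ to a map from $v^\perp$ to $u^\perp$, for a fixed $w$.

\begin{lemma}\label{intensity}
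There is a function $\phi>0$ such that, for every measurable $f\ge0$ invariant under the common phase,
$$\E\sum_{i=1}^nf(s_i,w_i)=\int_0^\infty\!\!\int_{\mathbb S}f(s,w)\,\phi(s)\,e^{-\beta NV_s(w)/2}J(s,w)\,dw\,ds.$$
\end{lemma}

\begin{proof}
In the coordinates of the singular value decomposition, Lebesgue measure on $n\times N$ matrices is proportional to
$$\prod_is_i^{\beta(N-n+1)-1}\prod_{i<j}|s_i^2-s_j^2|^\beta\,ds_1\cdots ds_n$$
times the uniform measures on the two frames \cite{ER}. Single out one triple and write $\Sigma=suv^*+\Sigma'$. Comparing with the same formula in size $(n-1)\times(N-1)$, the measure becomes proportional to
$$s^{\beta(N-n+1)-1}\,|\det(s^2-\Sigma'\Sigma'^*)|^\beta\,d\Sigma'\,ds\,dw.$$
The density of $\Sigma$ is proportional to $\exp(-\beta N\|\Sigma-A\|_2^2/2)$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and
$$\|\Sigma-A\|_2^2=\|\Sigma'-A'\|_2^2+s^2+V_s(w).$$
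It remains to integrate over $\Sigma'$.
\end{proof}

\begin{lemma}\label{determinant}
For $s>0$ and $w,\tilde w\in\mathbb S$, we have $J(s,\tilde w)\le CN^8J(s,w)$.
\end{lemma}

\begin{proof}
Choose isometries $O_1,O_2$ with $O_1u=\tilde u$, $O_2v=\tilde v$ and $\operatorname{rank}(O_i-I)\le2$. By invariance of the noise, $J(s,\tilde w)$ is the value of $J(s,w)$ for the signal $O_1^*AO_2$. This signal differs from $A$ by a matrix of rank at most $4$ and norm at most $2K$. It thus suffices to show that adding $y\,\xi\zeta^*$ to $A'$, with unit vectors $\xi,\zeta$ and $0\le y\le2K$, multiplies $J$ by at most $(CN)^\beta$, whatever $A'$ is.

Write $Y'=(\beta N)^{-1/2}g\,\xi\zeta^*+Y''$, with $g$ a standard real Gaussian variable independent of $Y''$. Up to a power of $s$, the determinant equals
$$\det\begin{pmatrix}s&\Sigma'\\\Sigma'^*&s\end{pmatrix},$$
in which $g$ enters through a perturbation of rank two. Given $Y''$, it is therefore a polynomial $P(g)$ of degree at most $2$. Adding $y\,\xi\zeta^*$ translates $g$ by $y\sqrt{\beta N}$. On the three-dimensional space of such polynomials, normed by $(\E|P(g)|^\beta)^{1/\beta}$, this translation has norm at most $CN$.
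\end{proof}

Let $\PP_s$ be the probability measure on $\mathbb S$ proportional to $e^{-\beta NV_s/2}dw$. The next proof follows Stein's method for concentration \cite{Chatterjee}.

\begin{lemma}\label{stein}
For $0\le s\le K$ and $x>0$, we have $\PP_s(|\Re\Delta(B,s,w)|>x)\le Ce^{-Nx^2/C}$.
\end{lemma}

\begin{proof}
Let $T(w)=B^*w-(k_1u,k_2v)$ be the projection of $B^*w$ on the tangent space of $\mathbb S$, so that $k_i=\Re\la P_iw,B^*w\ra$. The Euclidean gradient of $V_s/2$ is $Q_0w$, where $Q_0=Q-pP_1-qP_2$. By \eqref{param},
$$\Re\la P_1w,Q_0w\ra=c_N-p,\qquad\Re\la P_2w,Q_0w\ra=1-q.$$
Hence
$$\tfrac12T\cdot\nabla V_s=\Re\la w,BQw\ra-c_Nk_1-k_2.$$
On the unit sphere of $\R^j$, the tangential part of a vector field $G$ has divergence $\Tr G'(y)-y\cdot G'(y)y-(j-1)\,y\cdot G(y)$ at the point $y$. Applying this to both spheres,
$$\operatorname{div}T=\beta\Re\Tr B-\beta nk_1-\beta Nk_2+O(1).$$
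Therefore
$$U:=\tfrac12T\cdot\nabla V_s-\frac{\operatorname{div}T}{\beta N}=\Re\Delta(B,s,w)+O(1/N).$$
The function $U$ is a polynomial, of bounded degree and with bounded coefficients, in boundedly many quadratic forms of bounded matrices. So $|T\cdot\nabla U|\le C$. For real $y$, integration by parts on $\mathbb S$ gives
$$\bigl|\E_s[Ue^{yU}]\bigr|=\frac{|y|}{\beta N}\bigl|\E_s[(T\cdot\nabla U)e^{yU}]\bigr|\le\frac{C|y|}N\,\E_s[e^{yU}].$$
Thus $\log\E_s e^{yU}\le Cy^2/N$, and Chernoff's bound concludes the proof.
\end{proof}

Apply Lemma \ref{intensity} to the indicator function of $\{s\le K,\ |\Re\Delta|>x\}$. By Lemmas \ref{determinant} and \ref{stein}, for each $s$ the inner integral is at most $CN^8e^{-Nx^2/C}$ times the inner integral for $f=1$. The total integral for $f=1$ equals $n$. So the expected number of exceptional triples is at most $CN^9e^{-Nx^2/C}$.\qed

\begin{remark}\label{sharp}\rm
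Both bounds of Theorem \ref{rates} are attained for $A=0$ and Gaussian noise. (For (i), truncate the entries at $R=\log N$.) Let $n$ be even and of order $N$, and let $B=B'\oplus0$ with $B'=\operatorname{diag}(I_{n/2},-I_{n/2})$. Then $\Delta=c_N\la u,B'u\ra$, and the left singular vectors $u_i$ form a Haar matrix independent of the singular values.

Some interval of length $\eps/2$ contains a number $k$ of singular values of order at least $\eps N$. The compression of $B'$ to the corresponding $u_i$ has mean squared Hilbert--Schmidt norm of order $k^2/n$, hence mean squared operator norm of order at least $k/n$. So the exponent $1/2$ in (i) cannot be improved.

Next, let $j\le n/4$. Given $u_1,\dots,u_j$, the vector $u_{j+1}$ is uniform on the sphere of a space containing subspaces $\mathcal F_\pm\subset\ker(B'\mp1)$ of dimension $\lfloor n/4\rfloor$. Exchanging $\mathcal F_+$ and $\mathcal F_-$ changes the sign of their contribution to $\la u_{j+1},B'u_{j+1}\ra$ and leaves the rest unchanged. By moderate deviations for chi-square variables, this contribution exceeds $c_0\sqrt{\log n/n}$ in modulus with conditional probability at least $2n^{-1/2}$, for a small constant $c_0>0$. Hence $\max_i|\la u_i,B'u_i\ra|\ge c_0\sqrt{\log n/n}$ with probability at least $1-(1-n^{-1/2})^{n/4}$.
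\end{remark}

\appendix
\section{The measures $\kappa_\lambda$}\label{appA}

Recall that $\sigma=1$. Let $z$ belong to the closed first quadrant, with $z\ne0$ if $c<1$. A \emph{solution at $z$} is a pair $(\chi,r)$, where $\Im\chi\ge0$ and $r=(r_1,r_2)$ is a row vector of functions in $L^2(\nu)$, such that
\begin{equation}\label{sol}
r(t)Z(t)=(1,0)\ \ \nu\text{-a.e.},\qquad c\int|r|^2d\nu\le1,\qquad\chi+c\int r_1\,d\nu=z,
\end{equation}
where
$$Z(t)=\begin{pmatrix}\chi-\dd(z)&-\sqrt t\\-\sqrt t&\chi\end{pmatrix}.$$
Every solution satisfies $|\chi-z|\le1$. With $\omega=\chi(\chi-\dd(z))$, the first equation implies
\begin{equation}\label{rel}
(\omega-t)\,r=(\chi,\sqrt t),\qquad-\Im r_1=\Im(\chi-\dd(z))\,|r_1|^2+\Im\chi\,|r_2|^2.
\end{equation}
The next proof adapts the estimate behind the regularity of subordination for the free convolution with a semicircular law \cite{Biane97}.

\begin{lemma}\label{solutions}
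The function $\chi(\cdot)$ extends continuously to $\Lambda$. For $s\ge0$ with $s^2\in\Lambda$ there is a solution at $s$, and every solution at $s$ has $\chi=\chi(s^2)$.
\end{lemma}

\begin{proof}
Let $z$ be in the open quadrant and let $\chi=\chi(z^2)$. The function $z\,g(z^2)$ is the Stieltjes transform of a symmetric probability measure, so
$$\Im(\chi-\dd(z))\ge\Im\chi>\Im z.$$
Thus $Z(t)$ is invertible, and $r=(\chi,\sqrt t)/(\omega-t)$ solves the first equation in \eqref{sol}. The third one is \eqref{DS}. Its imaginary part and \eqref{rel} give $\Im\chi\ge\Im\chi\cdot c\int|r|^2d\nu$. So $(\chi,r)$ is a solution at $z$. Letting $z\to s$ and extracting a weak limit in $L^2(\nu)$, we obtain a solution at $s$.

Now let $(\chi,r)$ be a solution at $s$, and let $(\chi',r')$ be a solution at a point $z'$ near $s$. Put $\dd=\dd(s)$, $\dd'=\dd(z')$ and $r\cdot r'=r_1r_1'+r_2r_2'$. Since $Z$ and $Z'$ are symmetric,
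$$r_1-r_1'=r(Z'-Z)r'^{\mathsf T}=(\chi'-\chi)\,r\cdot r'-(\dd'-\dd)\,r_1r_1'.$$
Subtracting the last equations in \eqref{sol} for the two solutions, we get
$$|\chi-\chi'|\,\Bigl|1-c\int r\cdot r'\,d\nu\Bigr|\le|s-z'|+|\dd-\dd'|.$$
By the inequality in \eqref{sol},
$$\Re\Bigl(1-c\int r\cdot r'\,d\nu\Bigr)\ge\frac c2\int|r-\bar r'|^2d\nu.$$
Finally $(r-\bar r')\bar Z'=r(\bar Z'-Z)$. The matrices $Z,Z'$ are bounded on $\supp\nu$, and $|r|\ge1/\|Z\|$. Also $|\bar\chi'-\chi|\ge|\chi'-\chi|$, and $\dd$ is real. Hence $C|r-\bar r'|\ge|\chi-\chi'|-|\dd-\dd'|$, with a constant $C$ depending on $s$, $c$ and $\nu$. Altogether,
$$|\chi-\chi'|\,\bigl(|\chi-\chi'|-|\dd-\dd'|\bigr)_+^2\le C\bigl(|s-z'|+|\dd-\dd'|\bigr).$$
So $\chi'\to\chi$ as $z'\to s$, and $\chi'=\chi$ if $z'=s$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kappa}]
Let $(\chi,r)$ be a solution at $s=\sqrt\lambda$, and put $\iota=c\int|r|^2d\nu$. By \eqref{sol} and \eqref{rel}, $(1-\iota)\Im\chi=0$. So if $\iota<1$, then $\chi$ and $\omega$ are real. The probability measure
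\begin{equation}\label{formula}
\kappa_\lambda=c|r|^2\nu+(1-\iota)\,\delta_\omega
\end{equation}
is therefore carried by $\R$, and it satisfies \eqref{defkappa} by \eqref{rel}. Equation \eqref{defkappa} determines a measure outside the point $\omega(\lambda)$, so it has only one solution of mass one. The supports of the $\kappa_\lambda$ are bounded, locally uniformly in $\lambda$, and \eqref{defkappa} passes to weak limits. This gives the continuity.
\end{proof}

\begin{lemma}\label{atoms}
Let $\theta\in\R$ not be an atom of $\nu$.
\begin{itemize}
\item[(a)] If $\tau(\theta)>0$ and $\lambda=\Phi(\theta)\in\Lambda$, then $\chi(\lambda)=\sqrt\lambda/e(\theta)$ and $\kappa_\lambda(\{\theta\})=\tau(\theta)$. The condition $\Phi(\theta)\in\Lambda$ is automatic if $\theta\ge0$.
\item[(b)] If $\theta\ge0$ and $\kappa_\lambda(\{\theta\})>0$, then $\tau(\theta)>0$ and $\lambda=\Phi(\theta)$.
\end{itemize}
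\end{lemma}

\begin{proof}
Suppose that $\int|\theta-t|^{-1}d\nu<\infty$, and write $e=e(\theta)$. For real $\chi$ and $r=(\chi,\sqrt t)/(\theta-t)$,
\begin{equation}\label{mass}
1-c\int|r|^2d\nu=e-c(\theta+\chi^2)\int\frac{d\nu(t)}{(\theta-t)^2},\qquad\chi+c\int r_1\,d\nu=\chi e.
\end{equation}

(a) Take $s=\sqrt\lambda$ and $\chi=s/e$. Then $\chi^2=\theta+(1-c)/e$ and $\chi(\chi-\dd(s))=\theta$. By \eqref{mass}, $(\chi,r)$ is a solution at $s$ with $1-\iota=\tau(\theta)$. Lemma \ref{solutions} and \eqref{formula} give the result. The last assertion is clear from the definition of $\Phi$, as $e>0$.

(b) By \eqref{formula} we have $\omega(\lambda)=\theta$ and $\iota<1$. So $\chi$ is real and $r$ has the form above. The finiteness of $\iota$ implies $\int|\theta-t|^{-1}d\nu<\infty$, whether or not $\theta+\chi^2$ vanishes. Now \eqref{mass} gives $e>0$ and $\chi e=\sqrt\lambda$. Hence $\theta=\chi^2-(1-c)/e$, that is, $\lambda=\Phi(\theta)$, and $\tau(\theta)=1-\iota>0$.
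\end{proof}

\section{Quoted results}\label{appB}

The first statement combines \cite[Theorem 2.6]{BvH} and \cite[Theorem 2.10]{BBvH}.

\begin{theorem}\label{inclusion}
Let $\mathcal X=Z_0+\sum_iZ_i$ be a $k\times k$ matrix, where $Z_0$ is deterministic and Hermitian, and the $Z_i$ are independent, centered and Hermitian, with $\|Z_i\|\le R_0$. Put $\sigma_0^2=\|\E(\mathcal X-Z_0)^2\|$, and let $v_0^2$ be the norm of the covariance matrix of the entries of $\mathcal X$. Let $Z_0+\sum_jg_jW_j$ be the Gaussian matrix with the same mean and covariance, and let $\mathcal X_{\rm free}=Z_0\otimes1+\sum_jW_j\otimes s_j$, where the $s_j$ are free standard semicircular variables. For $t\ge0$, with probability at least $1-2ke^{-t}$, every eigenvalue of $\mathcal X$ lies within
$$C\Bigl(\sqrt{v_0\sigma_0}\,(\log k)^{3/4}+v_0\sqrt t+R_0^{1/3}\sigma_0^{2/3}t^{2/3}+R_0t\Bigr)$$
of $\spect\mathcal X_{\rm free}$. The constant $C$ is universal.
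\end{theorem}

\begin{lemma}\label{norm}
Let $(V_{ij})$ be an infinite array of independent centered variables, with bounded third absolute moments and satisfying \eqref{dom}. Almost surely its $n\times N$ corner $V_N$, with $n\le N$, satisfies
$$\limsup_N\|V_N\|/\sqrt N\le2\sqrt2\,\sup_{i,j}\bigl(\E|V_{ij}|^2\bigr)^{1/2}.$$
\end{lemma}

\begin{proof}
For Hermitian arrays with independent entries on and above the diagonal, under the same moment conditions, \cite[Lemma 2.1]{BC} bounds the upper limit by twice the supremum of the off-diagonal standard deviations. Apply this to the $N\times N$ corners of $V+V^*$ and $i(V-V^*)$.
\end{proof}

\end{document}
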